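\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\begin{document}

\title[Deformation in the large of torus bundles]{Deformation in the large of torus bundles over manifolds of nonnegative Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is concerned with the following question: when does a free holomorphic action of a compact complex torus survive every deformation of the manifold on which it acts?

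By a {\bf family} we mean a proper holomorphic submersion with connected fibres. Two fibres of a family over a disk $\Delta$ are {\bf directly deformation equivalent}. Two manifolds joined by a finite chain of such families are {\bf deformations in the large} of each other. A {\bf torus bundle} $X\to Y$ will always be a principal holomorphic bundle whose group is a complex torus of dimension $d\geq1$, over a compact connected complex manifold of dimension $m\geq 1$. Neither $X$ nor its deformations are assumed to be K\"ahler.

Catanese proved that small deformations of a torus bundle are torus bundles as soon as $H^0(\Theta_Y)=0$ (\cite{cat04}, Proposition 4.2). He obtained the corresponding statement in the large when $Y$ is a curve of genus at least $2$ (\cite{cat04}, Theorem 5.1). His work was continued by Catanese and Frediani \cite{cf06} for bundles over tori, and by Rollenske \cite{rol09} for nilmanifolds. In these papers the fibration of a limit manifold is produced by integrating closed holomorphic $1$-forms. That method is not available over a simply connected base. In particular it does not apply to the non-K\"ahler threefolds fibred over K3 surfaces which appear in \cite{gp04} and \cite{fy08}.

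Our main result needs no $1$-forms, and the base need not be algebraic or of general type. A {\bf Calabi--Yau manifold} is here a simply connected compact K\"ahler manifold of dimension $m\geq3$ with trivial canonical bundle and $h^{p,0}=0$ for $0<p<m$. {\bf Hyperk\"ahler} means irreducible holomorphic symplectic.

\medskip
{\bf Theorem 6.2.} {\it Let $Y$ be one of the following:
\begin{itemize}
\item[(a)] a compact K\"ahler surface with $\kappa(Y)\geq0$ and $H^0(\Theta_Y)=0$;
\item[(b)] a Calabi--Yau or hyperk\"ahler manifold;
\item[(c)] a manifold with $H^0(\Theta_Y)=0$ all of whose deformations in the large are Moishezon with $\kappa\geq0$.
\end{itemize}
Then every deformation in the large of a torus bundle over $Y$ is a torus bundle, of the same differentiable type, over a deformation in the large of $Y$.}
\medskip

Case (c) contains all aspherical manifolds of general type (Proposition 6.3), so that Catanese's theorem is the case $m=1$. For direct deformations one does not have to know the deformation class of the base.

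\medskip
{\bf Theorem 6.4.} {\it Let $Y$ be a projective manifold. Assume that $Y$ is of general type, or that $\kappa(Y)\geq0$ and $H^0(\Theta_Y)=H^2(\hol_Y)=0$. If one fibre of a family over $\Delta$ is a torus bundle over $Y$, then the whole family is a family of torus bundles.}
\medskip

For K\"ahler surfaces the hypothesis in (a) is the exact one.

\medskip
{\bf Theorem 7.2.} {\it Let $Y$ be a compact K\"ahler surface and let $d\geq1$. All deformations in the large of all torus bundles of fibre dimension $d$ over $Y$ are torus bundles of fibre dimension $d$ if and only if $\kappa(Y)\geq0$ and $H^0(\Theta_Y)=0$.}
\medskip

For arbitrary compact complex bases these two conditions do not suffice. In Theorem 7.3 we give a counterexample whose base is a threefold with trivial canonical bundle and no vector fields. We do not settle whether they suffice for all K\"ahler bases of dimension at least $3$.

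Section 2 reduces the problem to bounding the covolume of the period lattice of the torus. In Section 3 we factor the volume of a pluricanonical form on $X_t$ as this covolume times a volume on $Y_t$. We deduce that the bundle structure can be lost only at countably many parameters, and that at an isolated one the volume of the base must decay like a power of $|t|$. In Section 4 such a decay is shown to be incompatible with the existence of suitable positive classes on the bases. These classes are constructed in Section 5. Section 6 contains the main theorems, and Section 7 the counterexamples.

Several ideas come from other work. The use of Gauduchon degrees together with Yau's theorem to study limits is due to Popovici \cite{pop13}. Lemma 4.1 is a variant, allowing logarithms and essential singularities, of the phase estimate of Rao and Li (see \cite{li26}, Lemma 3.2, and \cite{ls26}, \S1.2). Li \cite{li26} and Liu and Shen \cite{ls26} extend Beauville--Bogomolov products to limits of K\"ahler manifolds. They read off the periods of the factors from the top degree period, and they use Bishop's theorem and Reeb stability. We use these devices too. The additional difficulties here are that the fibres $X_t$ need not satisfy the $\partial\dbar$-lemma, that the tori may be homologous to zero, and that the bases $Y_t$ have a priori no limit. Step II of Proposition 3.3 adapts Campana's proof that fibrations of general type are almost holomorphic \cite{cam04}.

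Case (b) of Theorem 6.2 and the second case of Theorem 6.4 use a result of the recent preprint \cite{ls26} on the deformations of the base. It is stated as Theorem 5.1. The other assertions above do not depend on it.

\section{Small deformations of torus bundles}

We begin with the equivariant form of Kuranishi's construction.

\begin{lem}
Let $\pi:\X\to\Delta$ be a family, and let a complex torus $T$, possibly trivial, act holomorphically on $X=X_{t_0}$. Over a small disk $D\ni t_0$ the family is isomorphic to $X\times D$, with the complex structure whose $(0,1)$-vectors are spanned by
$$\partial/\partial\bar t\quad\text{and}\quad \bar Z_t=\bar Z-\varphi(t)\bar Z,\qquad \bar Z\in T^{0,1}X .$$
Here $\varphi(t)\in A^{0,1}(X,\Theta_X)$ is holomorphic in $t$, vanishes at $t_0$, and is $T$-invariant. In particular each element of $T$ acts biholomorphically on $\X_D$.
\end{lem}

\begin{proof}
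The representation of $T$ on $H^1(\Theta_X)$ is holomorphic, hence trivial. Choose a $T$-invariant Hermitian metric. Then every harmonic $\xi\in A^{0,1}(X,\Theta_X)$ is invariant, and so is the unique small solution of $\varphi=\xi+\frac12\dbar^*G[\varphi,\varphi]$. By \cite{kur65}, our family is locally a pull-back of the family defined by these solutions.
\end{proof}

Apply this to $T=\Aut^0(X_{t_0})$, when this group is compact. Its real Lie algebra embeds in $H^0(\Theta_{X_t})$, and the embedding is onto by semicontinuity. Thus:
\begin{equation}\label{aut}
\begin{gathered}
\text{if $\Aut^0(X_{t_0})$ is compact, then near $t_0$ the Lie algebra}\\
\text{$H^0(\Theta_{X_t})$ is abelian of constant dimension.}
\end{gathered}
\end{equation}

{\bf Set-up.} In Sections 2 to 5, $\pi:\X\to\Delta$ is a family of manifolds of dimension $n=m+d$, and $X_{t_0}$ is a torus bundle with group $T$ over a manifold $Y$ with $H^0(\Theta_Y)=0$.

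Every vector field on $X_{t_0}$ is then vertical, so $\Aut^0(X_{t_0})=T$. By \eqref{aut}, the torsion free sheaf $\pi_*\Theta_{\X/\Delta}$ is free of rank $d$, and a basis $v_1,\dots,v_d$ consists of commuting vector fields.

We shall often use that a basis of the direct image of a vector bundle restricts to linearly independent sections on \emph{every} fibre. Indeed, a section vanishing on $X_{t_1}$ is divisible by $t-t_1$.

The $v_i$ generate an action $\Phi$ of $\C^d$ on $\X$, whose kernel $\Lambda_t$ on $X_t$ is therefore discrete. Call $t$ {\bf good} if $T_t=\C^d/\Lambda_t$ is compact and acts freely on $X_t$. For good $t$, let $a(t)$ be the covolume of $\Lambda_t$.

\begin{prop}
The good set is open, and over it the lattices $\Lambda_t$ have local holomorphic bases. If $t_\nu\to t_1$, where the $t_\nu$ are good and $a(t_\nu)$ is bounded, then $t_1$ is good.
\end{prop}

\begin{proof}
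Suppose first that $T_{t_1}$ is compact, and extend its action by Lemma 2.1. The infinitesimal generators are sections of $\pi_*\Theta_{\X/\Delta}$. So $u\in\C^d$ acts on $X_t$ as $\Phi_{A_tu}$, where $A_t$ is $\R$-linear, $A_{t_1}$ is the identity, and $A_tu$ is holomorphic in $t$. For $t$ near $t_1$ we get $\Lambda_t=A_t\Lambda_{t_1}$, and the actions of $T_t$ and $T_{t_1}$ are differentiably isomorphic. In particular one of them is free if and only if the other is.

It remains to prove that $T_{t_1}$ is compact in the last assertion. There are finitely many points $x_j\in X_{t_1}$ such that $u\mapsto(\Phi_ux_j)_j$ is an immersion at $0$. Hence a fixed ball about $0$ contains no nonzero element of $\Lambda_t$ for $t$ near $t_1$. By Mahler's compactness theorem, a subsequence of the $\Lambda_{t_\nu}$ converges to a lattice. This lattice is contained in $\Lambda_{t_1}$.
\end{proof}

Let $U$ be the connected component of the good set containing $t_0$. Dividing by the tori gives a {\bf family of torus bundles}
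$$\X_U\xrightarrow{\ f\ }\Y\longrightarrow U ,$$
which is differentiably locally trivial. We want to show that $U=\Delta$. By Proposition 2.2,
\begin{equation}\label{infty}
a(t)\to\infty\quad\text{when $t\in U$ tends to a point of }\Delta\setminus U .
\end{equation}

\begin{lem}
Along any loop in $U$, the eigenvalues of the monodromy on $\Lambda_t$ and on $H^*(Y_t,\C)$ are roots of unity.
\end{lem}

\begin{proof}
The monodromy acts on the Leray spectral sequence
$$E_2^{p,q}=H^p(Y_t,\C)\otimes H^q(T_t,\C)\Longrightarrow H^{p+q}(X_t,\C).$$
It acts trivially on the abutment, since $\X$ is defined over the whole disk. Let $r,r'\geq1$ be its spectral radii on $H^*(Y_t)$ and $H^*(T_t)$. Let $p,q$ be the largest degrees in which they are attained. The generalized eigenspaces for the eigenvalues of modulus $rr'$ form a direct summand of the spectral sequence. This summand is nonzero in bidegree $(p,q)$, and zero in bidegree $(p',q')$ if $p'>p$ or $q'>q$. So it survives in bidegree $(p,q)$, and $r=r'=1$. The monodromies are integral and invertible, so Kronecker's theorem applies.
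\end{proof}

\section{Volumes and periods}

We assume from now on that $\kappa(Y_t)\geq0$ for uncountably many $t\in U$.

Put $\xi=v_1\wedge\dots\wedge v_d$. Contraction with $\xi$ is a map $K_{\X/\Delta}\to\Omega^m_{\X/\Delta}$, which over $U$ identifies $K_{\X/\Delta}$ with $f^*K_{\Y/U}$. Hence $\pi_*K_{\X/\Delta}^{\otimes k}\neq0$ for some $k \geq 1$. Choose a section $s$ of this sheaf which is nonzero on every fibre. Contraction turns $s$ into a section $\sigma$ of $(\Omega^m_{\X/\Delta})^{\otimes k}$ on all of $\X$. Over $U$ we have $\sigma=f^*\sigma^Y$, for a relative $k$-canonical form $\sigma^Y$ on $\Y$. With suitable normalizations of the measures, Fubini's theorem gives
\begin{equation}\label{fubini}
\mu(t)=a(t)\,b(t),\qquad \mu(t):=\int_{X_t}|s|^{2/k},\quad b(t):=\int_{Y_t}|\sigma^Y|^{2/k}.
\end{equation}
The function $\mu$ is continuous and positive on all of $\Delta$.

Say that a germ $\phi$ at a point $t_*$ has {\bf finite rank} if $\phi=\sum\pm|\phi_j|^2$, with finitely many holomorphic germs $\phi_j$. We may take the $\phi_j$ linearly independent. Their span is then determined by $\phi$, being the span of the polarizations $\phi(\,\cdot\,,\bar w)$. Let $E_\phi$ be the span of the $\bar\phi_j$ in the ring of antiholomorphic germs at $t_*$, and put
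$$\boldsymbol\phi(t)=\sum\pm\phi_j(t)\,\bar\phi_j\in E_\phi .$$

The three functions in \eqref{fubini} have finite rank at a general point of $U$, for the following reasons.

\begin{itemize}
\item By Laplace expansion, $a$ is a Hermitian form in the $d\times d$ minors of a period matrix of $T_t$. So the $a_j$ are linear combinations of these minors, and they continue along every path in $U$.

\item Let $\X'$ be a resolution of the cyclic cover $\{w\in K_{\X/\Delta}:w^k=s\}$. It carries a tautological relative $n$-form $\Omega$, and it is smooth over $\Delta\setminus\Sigma$ for a closed discrete set $\Sigma$. There $k\mu(t)=\int_{X'_t}|\Omega|^2$ is a Hermitian form in the periods of the closed form $\Omega|_{X'_t}$. So the $\mu_j$ continue along every path in $\Delta\setminus\Sigma$.

\item The same construction on $\Y$ applies to $b$.
\end{itemize}

Moreover, the $\mu_j$ have moderate growth in sectors at the points of $\Sigma$. This is the regularity of the Gauss--Manin connection, which needs no K\"ahler hypothesis. Once the singular fibre has normal crossings, $\Omega$ gives a section of the relative logarithmic de Rham cohomology, a coherent sheaf on which the connection has a logarithmic pole (see \cite{ste76}, \S2).

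\begin{lem}
Let $t_*\in U$ be general. Then $\mathbf b$ continues along every path in $U\setminus\Sigma$. There is a constant $C$ such that, along all these paths,
\begin{equation}\label{hopf}
\boldsymbol\mu=\mathbf a\,\mathbf b,\qquad b=\sum\pm|b_j|^2,\qquad \|\mathbf b\|\leq C\,\|\boldsymbol\mu\|\,a^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
Polarizing \eqref{fubini} gives $\boldsymbol\mu=\mathbf a\mathbf b$ near $t_*$. The identity $a=\sum\pm|a_j|^2$ persists under continuation, so $\|\mathbf a\|^2\geq ca>0$ on every branch. Multiplication by $\mathbf a(t)$ is therefore an injection $E_b\to E_aE_b$. By the identity theorem, $\boldsymbol\mu(t)$ stays in its image. This continues $\mathbf b$, and the second identity persists because $b$ is real analytic. The product has no zero divisors, so compactness of the unit spheres gives $\|xy\|\geq c\|x\|\|y\|$ on $E_a\times E_b$. The inequality follows.
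\end{proof}

Recall that a bilinear map $E\times E'\to E''$ without zero divisors induces a \emph{finite} morphism $\PP(E)\times\PP(E')\to\PP(E'')$, because the pull-back of $\hol(1)$ is ample.

\begin{prop}
The closed set $\Delta\setminus U$ is countable. In particular, if it is not empty then it has an isolated point.
\end{prop}

\begin{proof}
Let $D\Subset\Delta\setminus\Sigma$ be a disk which meets $U$. Let $U_1$ be a component of $U\cap D$, and take $t_*\in U_1$ general. On $D$ the map $\boldsymbol\mu$ is single valued and bounded.

The pair $([\mathbf a],[\mathbf b])$ lifts $[\boldsymbol\mu]$ through a finite morphism. So the loops which preserve the germ $[\mathbf a]$ form a subgroup of finite index of $\pi_1(U_1)$. Such a loop multiplies $\mathbf a$ by a holomorphic germ $\chi$. Since $a$ is single valued, $|\chi|=1$, and so $\chi$ is constant. It is then an eigenvalue of the monodromy on $\bigwedge^d\Lambda_{t_*}$. By Lemma 2.3 it is a root of unity, of bounded degree over $\mathbb Q$. Hence $\mathbf a$ and $\mathbf b$ have finitely many branches on $U_1$.

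The product of the branches of $b_1$ is a nonzero holomorphic function on $U_1$. By \eqref{infty} and \eqref{hopf} it tends to $0$ at each point of $D\cap\partial U_1$. By Rad\'o's theorem its extension by zero is holomorphic on $D$. Thus $D\setminus U_1$ is discrete. Since $\Delta\setminus\Sigma$ is connected, we conclude by using chains of such disks.
\end{proof}

Assume from now on, until the end of Section 5, that $U\neq\Delta$. We replace $\Delta$ by a small disk centred at an isolated point of $\Delta\setminus U$. Thus $0$ is not good, and $\Delta^*=\Delta\setminus\{0\}$ lies in $U\setminus\Sigma$. We restrict $\Y$ to $\Delta^*$, and we shrink $\Delta$ whenever necessary.

Let $e$ be the order of vanishing of $\xi$ along $X_0$, and put
$$\hat\xi=t^{-e}\xi,\qquad\hat\sigma=t^{-ke}\sigma,\qquad \hat\sigma^Y=t^{-ke}\sigma^Y,\qquad \hat b=|t|^{-2e}b .$$
Then $\hat\sigma$ is holomorphic on $\X$ and is not identically zero on $X_0$.

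\begin{prop}
There is $\delta>0$ such that $\hat b(t)=O(|t|^\delta)$.
\end{prop}

\begin{proof}
In Steps I to III we prove that $\hat b(t)\to0$. Suppose instead that $\hat b(t_\nu)\geq c>0$ for a sequence $t_\nu\to0$.

{\bf Step I. Limits of fibres of $f$ cover a set of positive measure in $X_0$.}

Fix a Hermitian form $g$ on $\X$. The probability measure $|s|^{2/k}/\mu(t)$ on $X_t$ has direct image $|\hat\sigma^Y|^{2/k}/\hat b(t)$ on $Y_t$. The mean volume of the fibres of $f$ is therefore
$$\hat b(t)^{-1}\int_{X_t}g^d\wedge f^*|\hat\sigma^Y|^{2/k}.$$
As $\hat\sigma$ is bounded, this is at most a constant $C$ for $t=t_\nu$. So the fibres of volume at most $2C$ fill a subset of $X_{t_\nu}$ of probability at least $1/2$. The compact set $K\subset X_0$ of accumulation points of these subsets also has probability at least $1/2$. By Bishop's theorem, these fibres form a relatively compact set in Barlet's space \cite{bar75} of relative $d$-cycles of $\X/\Delta$. Each point of $K$ lies on a limit cycle.

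{\bf Step II. There is a limit cycle on which $\hat\sigma$ has no zero.}

A cycle close to a fibre of $f$ lies over a Stein open subset of $\Y$. So it is a sum of fibres, and by continuity of the volume it is a single fibre. Hence the fibres of $f$ form an open and closed subset of the cycle space over $\Delta^*$. The normalization of its closure has dimension $m+1$ and restricts to $\Y$ over $\Delta^*$. Let $B$ be a relatively compact open neighbourhood, in this normalization, of the points lying over the limit cycles of Step I. Put $B_0=\{t=0\}\subset B$.

Let $W$ be a resolution of the support of the universal cycle over $B$. We take it to be an isomorphism over $\Delta^*$, and such that the components $E_i$ of the divisor $\{t=0\}$ are smooth. We have maps
$$p:W\to\X,\qquad q:W\to B .$$
The map $q$ is proper. Over $\Delta^*$ the map $p$ is an open embedding and $q=f\circ p$.

The sets $p(E_i)$ cover $K$, so some $E_0\to X_0$ has generic rank $n$. Near a general point $w_0\in E_0$ the map $p$ has the form $(x,w)\mapsto(x,w^r)$. It is injective off $E_0$, so $r=1$. Near $w_0$ the fibres of $q$ thus have dimension at most $d$, and $E_0\to B_0$ has generic rank $m$. By normality of $B$ and Sard's theorem we can choose $w_0$ so that:
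\begin{itemize}
\item $\hat\sigma(p(w_0))\neq0$;
\item $y=q(w_0)$ is a smooth point of $B$ and of the reduced space $B_0$;
\item $y$ is a regular value of each map $E_i\to B_0$.
\end{itemize}
Since $dt\neq0$ at $w_0$, we have $dt\neq0$ at $y$, and $q$ is a submersion at $w_0$. Let $j$ be a section of $q$ through $w_0$, defined on a small polydisk $B'$ about $y$ on which $t$ is a coordinate. The formula $\hat\sigma^Y=(p\circ j)^*\hat\sigma$ extends $\hat\sigma^Y$ holomorphically to $B'$. It does not vanish at $y$, because $p^*\hat\sigma=q^*\hat\sigma^Y$ near $w_0$.

On each $E_i\cap q^{-1}(B')$ we have
$$(p|_{E_i})^*(\hat\sigma|_{X_0})=(q|_{E_i})^*(\hat\sigma^Y|_{B_0}).$$
Indeed, $t=w^r$ near a general point of $E_i$, and the corresponding identity holds on the hypersurfaces $w=\mathrm{const}\neq0$. The right hand side has no zero over the regular value $y$. Therefore $\hat\sigma$ has no zero on $F=p(q^{-1}(y))$, the support of the cycle $y$.

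{\bf Step III. The covolume is bounded.}

By Step II, $\hat\xi$ has no zero near $F$. There it defines a regular holomorphic foliation of rank $d$, extending the one given by $f$. The set $F$ is a Hausdorff limit of leaves, so it is connected and saturated. Being compact analytic of dimension $d$, it is a single compact leaf.

The transversal $p(j(B'))$ meets each fibre of $f$ at most once. So the holonomy of $F$ is trivial on $\{t\neq0\}$, and hence trivial. By Reeb stability, after shrinking $B'$, the leaves in a neighbourhood $N$ of $F$ are the fibres of a family $N\to B'$. A deformation in the large of a complex torus is a complex torus (\cite{cat04}, Theorem 2.1), so this is a family of tori.

A basis of $H_1(F,\Z)$ now gives $2d$ holomorphic vector fields on $N$, which span the period lattice of each leaf. On the connected set $N\cap X_t$, $t\neq0$, they have the form $\sum u_iv_i$, where $u$ runs through a basis of $\Lambda_t$. The $v_i$ are linearly independent over $\C$ on $N\cap X_0$. So these vectors $u$ stay bounded as $t\to0$, contradicting \eqref{infty}. We have proved that $\hat b(t)\to0$.

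{\bf Step IV. The rate of decay.}

Apply Lemma 3.1 with $t_*\in\Delta^*$. The $b_j$ have moderate growth in sectors, by \eqref{infty} and \eqref{hopf}. Their span is stable under monodromy, since it is determined by $b$. So each $b_j$ is a finite sum of terms $t^\beta(\log t)^lh(t)$, with $\beta\in\C$ and $h$ holomorphic at $0$. Hence, for some $\delta>0$ and uniformly in $0\leq\theta\leq2\pi$,
$$\hat b(re^{i\theta})=\sum_{\re\gamma\leq0,\ l\geq 0}c_{\gamma,l}(\theta)\,r^\gamma(\log r)^l+O(r^\delta),$$
where the sum is finite. Such a sum tends to $0$ as $r\to0$ only if it vanishes identically.
\end{proof}

\section{Gauduchon degrees}

We now assume in addition that every $Y_t$ is in Fujiki's class $\mathcal C$, that is, bimeromorphic to a compact K\"ahler manifold. The $Y_t$ then satisfy the $\partial\dbar$-lemma, and their Hodge numbers are constant.

Let $\HH\to\Delta^*$, $z\mapsto t=e^z$, be the universal cover. A base change $t\mapsto t^N$ preserves the estimate of Proposition 3.3 and the condition $\hat\sigma|_{X_0}\neq0$. So by Lemma 2.3 we may assume that the monodromies on $\Lambda_t$ and $H^*(Y_t,\C)$ are unipotent. We identify all the spaces $H^2(Y_z,\R)$ with $H=H^2(\Y_\HH,\R)$.

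Call a function on $\HH$ {\bf admissible} if it is a finite sum of terms
$$\re\big(z^l\,\langle\psi(t),h(t)\rangle\big).$$
Here $l\geq0$ is an integer, $h$ is a holomorphic map from $\Delta^*$ to a complex Banach space, and $\psi$ is a real analytic map from $\Delta$ to the dual space. No growth condition is imposed on $h$.

\begin{lem}
An admissible function $V$ cannot satisfy $|V|\geq c|t|^{-\epsilon}$ on $\HH$ with $c,\epsilon>0$.
\end{lem}

\begin{proof}
As $\HH$ is connected, we may suppose that $V\geq c|t|^{-\epsilon}$. In each term write $\psi=\sum_{p,q\geq0}\psi_{pq}t^p\bar t^q$ and $h=\sum_{j\in\Z}h_jt^j$. For a small $R>0$ we have $\|\psi_{pq}\|\leq CR^{-p-q}$ and $\|h_j\|\leq C(R/2)^{-j}$. The mean of $\langle\psi,h\rangle$ on the circle $|t|=r$ is
$$\sum_{p,q}\langle\psi_{pq},h_{q-p}\rangle r^{2q}.$$
Its terms are $O(2^{q-p}(r/R)^{2q})$, so it stays bounded as $r\to0$.

Let $N$ exceed all the exponents $l$. Let $w$ be the $N$-fold convolution of the uniform probability density on $[0,2\pi]$. Its Fourier transform vanishes to order $N$ at every nonzero integer. So, for $u$ smooth and $2\pi$-periodic and $P$ a polynomial of degree less than $N$, the integral $\int Puw$ equals $\int Pw$ times the mean of $u$. Consequently
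$$c\,r^{-\epsilon}\leq\int_\R V(\log r+i\theta)\,w(\theta)\,d\theta=O(|\log r|^N),$$
which is absurd.
\end{proof}

The {\bf volume} $\vol(x)$ of a real $(1,1)$-class $x$ on a manifold in class $\mathcal C$ is the supremum of $\int S_{ac}^m$ over the closed positive currents $S\in x$. It is $0$ if there is no such current. We use the following facts from \cite{bou02}. The volume is invariant under pull-back by modifications, and for line bundles it is the usual volume. If $\vol(x)>0$, then on some K\"ahler modification the pull-back of $x$ is the sum of an effective $\R$-divisor and a K\"ahler class of volume at least $\vol(x)/2$.

\begin{df}
A {\bf positive section} is a map $x:\Delta\to H$ with the following two properties.
\begin{itemize}
\item[(i)] It is a finite sum $x=\sum\phi_jx_j$, where $\phi_j:\Delta\to\C$ is real analytic, $x_j:\Delta\to H_\C$ is holomorphic, and $x_j(e^z)\in F^1H^2(Y_z)$ for all $z\in\HH$.
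\item[(ii)] For every $z\in\HH$, one of the two $(1,1)$-classes $\pm x(e^z)$ has volume at least $1$ on $Y_z$.
\end{itemize}
\end{df}

\begin{prop}
Under our assumption that $0$ is not good, there is no positive section.
\end{prop}

\begin{proof}
Write $\X=X\times\Delta$ as in Lemma 2.1, with $X=X_0$.

{\bf Step I. A real analytic family of Gauduchon metrics.}

Let $\gamma_t$ be the $(1,1)$-part on $X_t$ of a fixed Hermitian form on $X_0$. The operator $u\mapsto i\partial_t\dbar_t(u\gamma_t^{n-1})$ depends real analytically on $t$ and is elliptic of index $0$. By \cite{gau77} its kernel is spanned by a positive function. So it maps $C^{2,\alpha}$ onto the $C^{\alpha}$ forms of top degree with integral $0$. Adding a normalization of $\int u$ makes it invertible. We thus get Hermitian forms $g_t$ with $\partial\dbar g_t^{n-1}=0$, such that $t\mapsto g_t^{n-1}$ is real analytic with values in $C^1$ forms.

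Suppose that $x$ is a positive section. For $t=e^z$ put
$$V(z)=\int_{X_t}f^*\omega_z\wedge g_t^{n-1},$$
where $\omega_z$ is a closed real $(1,1)$-form on $Y_z$ in the class $x(t)$. By the $\partial\dbar$-lemma on $Y_z$, the choice of $\omega_z$ does not matter.

{\bf Step II. We have $|V|\geq c|t|^{-\delta/m}$.}

Fix $z$, and change the sign of $x$ if necessary so that $\vol(x(t))\geq1$ on $Y_z$. Take a K\"ahler modification $Y'\to Y_z$ on which $x(t)$ is the sum of an effective $\R$-divisor and a K\"ahler class of volume at least $1/2$. The pull-back of $|\hat\sigma^Y|^{2/k}/\hat b(t)$ to $Y'$ is a continuous density of mass $1$. By Yau's theorem \cite{yau78}, the K\"ahler class contains a K\"ahler form $\omega$ with
$$\omega^m\geq|\hat\sigma^Y|^{2/k}/(4\hat b(t)).$$
We compute $V$ on $X_t\times_{Y_z}Y'$. The divisor gives a nonnegative contribution, so $V\geq\int f^*\omega\wedge g_t^{n-1}$.

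At a general point of $X_t$, the form $f^*\omega$ has $m$ nonzero eigenvalues with respect to $g_t$. Their product is at least $c\|\hat\sigma\|^{2/k}/\hat b(t)$, where $c>0$ does not depend on $z$. The inequality of arithmetic and geometric means gives
$$V(z)\geq c\,\hat b(t)^{-1/m}\int_{X_t}\|\hat\sigma\|^{2/(km)}g_t^n .$$
The last integral has a positive limit as $t\to0$, because $\hat\sigma|_{X_0}\neq0$. Now apply Proposition 3.3.

{\bf Step III. Polynomial forms.}

Let $\vartheta$ be pull-back by the deck transformation $z\mapsto z+2\pi i$. Call a smooth form on $\Y_\HH$ or $\X_\HH$ \emph{polynomial} if a power of $\vartheta-1$ kills it. Equivalently, it is a polynomial in $z$ whose coefficients are forms defined over $\Delta^*$.

Polynomial forms compute the de Rham cohomology of these two manifolds. Indeed, $\vartheta-1$ is surjective on all forms and on polynomial forms, with the same kernel. So it is bijective on the quotient complex. By unipotence of the monodromy and the long exact sequence, it is locally nilpotent on the cohomology of that complex. This cohomology is therefore zero.

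So we can choose, depending linearly on $y\in H$:
\begin{itemize}
\item a closed real polynomial $2$-form $\alpha(y)$ on $\Y_\HH$ in the class $y$;
\item a closed real $2$-form $\alpha'(y)$ on $X$, which we pull back to $\X_\HH=X\times\HH$;
\item a real polynomial $1$-form $\eta(y)$ on $\X_\HH$ with $f^*\alpha(y)=\alpha'(y)+d\eta(y)$.
\end{itemize}
We extend these maps $\C$-linearly, and substitute for $y$ the holomorphic functions $x_j(t)$.

The form $\alpha(x_j)^{0,2}$ is $\dbar$-closed, and it is $\dbar$-exact on every $Y_z$. The same holds for its coefficients as a polynomial in $z$, since infinitely many $z$ lie over each $t$. The Hodge numbers of $Y_t$ are constant and $\Delta^*$ is Stein, so these coefficients are $\dbar$-exact on $\Y$. Hence $\alpha(x_j)^{0,2}=\dbar\zeta_j$ for a polynomial $(0,1)$-form $\zeta_j$. Put
$$\beta_j=\eta(x_j)^{0,1}-f^*\zeta_j ,\qquad\text{so that}\qquad \dbar\beta_j=-\alpha'(x_j)^{0,2}.$$

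{\bf Step IV. The function $V$ is admissible.}

Solve $\partial u_j/\partial\bar t=\beta_j(\partial/\partial\bar t)$ for a polynomial function $u_j$. This is done coefficient by coefficient on $\Delta^*$, with smooth dependence on the point of $X$. The form $\beta_j'=\beta_j-\dbar u_j$ annihilates $\partial/\partial\bar t$, and so does $\dbar\beta_j'=-\alpha'(x_j)^{0,2}$. The fields $\bar Z_t$ of Lemma 2.1 commute with $\partial/\partial\bar t$. Therefore
$$\frac{\partial}{\partial\bar t}\big(\beta_j'(\bar Z_t)\big)=\dbar\beta'_j(\partial/\partial\bar t,\bar Z_t)=0 .$$
So $h_j:\bar Z\mapsto\beta_j'(\bar Z_t)$ is a polynomial in $z$ whose coefficients are holomorphic maps from $\Delta^*$ to the Banach space of continuous $(0,1)$-forms on $X$. The restriction of $\beta'_j$ to a fibre is recovered from $h_j$ by a linear isomorphism depending real analytically on $t\in\Delta$.

On $Y_z$ put $\zeta=\sum\phi_j(t)\zeta_j$. We may take $\omega_z=\alpha(x(t))-d(\zeta+\bar\zeta)$, since this form is real and has no $(0,2)$-part. On the fibre $X_t$ we then have
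$$f^*\omega_z=\alpha'(x(t))+2\re\sum\phi_j(t)\,d\beta_j .$$
Stokes' theorem and the Gauduchon condition give
$$V(z)=\int_X\alpha'(x(t))\wedge g_t^{n-1}+2\re\sum_j\phi_j(t)\int_X\beta'_j\wedge d(g_t^{n-1}).$$
The first term is real analytic on $\Delta$. Each of the other terms is obtained by applying to $h_j$ a functional which is real analytic in $t\in\Delta$. So $V$ is admissible, and Step II contradicts Lemma 4.1.
\end{proof}

\section{Positive classes on the base}

For bases with trivial canonical bundle we shall use the following result. Its first part rests on the closedness of the Moishezon property, due to Popovici \cite{pop19} and Rao. For its second part see also \cite{li26}.

\begin{teo}[\cite{ls26}, Theorem 1, Corollaries 3 and 8, Lemma 2.1]
Consider a family over a connected complex manifold.
\begin{itemize}
\item[(1)] If one fibre is K\"ahler with $h^{2,0}=0$, then all fibres are Moishezon.
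\item[(2)] If one fibre is Calabi--Yau, resp.\ hyperk\"ahler, then the K\"ahler fibres are dense. Moreover every fibre has trivial canonical bundle and is Moishezon, resp.\ bimeromorphic to a hyperk\"ahler manifold.
\end{itemize}
\end{teo}

\begin{oss}
The last sentence of (2) holds for every deformation in the large of such a manifold. To see this, consider the property of having arbitrarily small Calabi--Yau, resp.\ hyperk\"ahler, deformations. It is closed in families, by openness of versality. If $Y'$ has the property, apply (2) to a resolution of a suitable component of its Kuranishi space. Then $Y'$ is as described in (2), so it is in class $\mathcal C$ with trivial canonical bundle. Hence it is unobstructed (see \cite{acrt18}). The density assertion, applied to its Kuranishi family, shows that the property is also open.
\end{oss}

We return to the situation of Section 4.

\begin{prop}
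If all the $Y_t$ are Moishezon, there is a constant positive section.
\end{prop}

\begin{proof}
Some class $x\in H^2(\Y_\HH,\Z)$ is the class of a big line bundle on $Y_z$ for uncountably many $z$. Its image in $H^2(\Y_\HH,\hol)$ is a section of a vector bundle on $\HH$ with uncountably many zeros, so it vanishes. Thus $x=c_1(L)$ for a line bundle $L$ on $\Y_\HH$. Outside a countable set, all the functions $z\mapsto h^0(Y_z,L^{\otimes j})$ take their minimum. Choose $z_0$ outside this set with $L|_{Y_{z_0}}$ big. Then $\vol(L|_{Y_z})\geq\vol(L|_{Y_{z_0}})>0$ for all $z$, and a multiple of $x$ is a positive section.
\end{proof}

When the bases are not algebraic we have to prove that their periods do not degenerate.

\begin{prop}
Assume that the $Y_t$ are K\"ahler surfaces, or deformations in the large of a hyperk\"ahler manifold. Then, after a finite base change, there is a positive section.
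\end{prop}

\begin{proof}
Put $m=2\ell$ and $p=h^{2,0}(Y_t)=h^{m,0}(Y_t)$. If $p=0$ the $Y_t$ are projective, so we may assume $p>0$. Let $(\ ,\ )$ be the intersection form, resp.\ the Beauville--Bogomolov form, on $H$. We normalize it by Fujiki's relation $\int x^m=(x,x)^\ell$. It is nondegenerate, with positive index $2p+1$. The space $F^2H^2(Y_z)$ is isotropic, $(\tau,\bar\tau)>0$ for its nonzero elements, and $F^1=(F^2)^\perp$. For non-K\"ahler $Y_z$ this follows by continuity from Remark 5.2.

For $j\leq\ell$ the cup product embeds $\Sym^jH$ in $H^{2j}(Y_z,\R)$. There are projections $\rho$ onto these subspaces with $\rho(xw)=x\rho(w)$ for $x\in H$ and $w\in H^{m-2}$. For surfaces this is trivial. In the hyperk\"ahler case it follows from Verbitsky's theorem \cite{bog96}: the subalgebra generated by $H$ has no relations up to the middle degree and satisfies Poincar\'e duality, and we take the orthogonal projection onto it.

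{\bf Step I. A product of periods which is holomorphic at $0$.}

Let $S$ be the $\C$-span of a basis of $\pi_*K_{\X/\Delta}$. It has dimension $p$. For $s\in S$ let $\sigma_s(z)\in\Sym^\ell H_\C$ be the class of the $m$-form on $Y_z$ obtained by contracting $s$ with $\xi$. Write $\Lambda$ for the lattice, which is constant over $\HH$. Let $\nu(z)\in\bigwedge^d\Lambda_\C^\vee$ be the class of $du_1\wedge\dots\wedge du_d$ on $T_t$. By unipotence, $\nu$ is a polynomial in $z$ with coefficients holomorphic on $\Delta^*$.

Write the real Chern class of the bundle as $\sum\epsilon_i\otimes\lambda_i\in H\otimes\Lambda_\R$, with the $\epsilon_i$ linearly independent and the $\lambda_i$ nonzero. In the Leray spectral sequence of $\X_\HH\to\Y_\HH$ we have, up to sign, $d_2(w\otimes\eta)=\sum\epsilon_iw\otimes\iota_{\lambda_i}\eta$. The higher differentials vanish, because $Y_z$ is formal \cite{dgms75}.

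The class $[s|_{X_t}]\in H^n(X,\C)$ is holomorphic in $t\in\Delta$. It lies in the $m$-th step of the Leray filtration, and its image in $E_\infty^{m,d}$ is represented by $\pm\sigma_s\otimes\nu$.

If the Chern class is zero, put $y=\nu$. Otherwise put $y=\sum\epsilon_i\otimes\iota_{\lambda_i}\nu$, and observe that the map
$$E_2^{m,d}\to\Sym^{\ell+1}H_\C\otimes\textstyle\bigwedge^{d-1}\Lambda^\vee_\C,\qquad w\otimes\eta\mapsto\sum\epsilon_i\,\rho(w)\otimes\iota_{\lambda_i}\eta,$$
kills the image of $d_2$. In both cases the product $\sigma_s\cdot y$, taken in $\Sym^*H_\C\otimes\bigwedge^*\Lambda_\C^\vee$, is the image of $[s|_{X_t}]$ under a fixed linear map. So it is a holomorphic function of $t\in\Delta$.

The vector $y$ never vanishes, since $\iota_\lambda\nu\neq0$ for real $\lambda\neq0$. Moreover there is a fixed bilinear form $B$ with
\begin{equation}\label{bil}
a=\re B(\nu,\bar y).
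\end{equation}
Indeed $\nu\wedge\bar\nu$ is $a$ times a fixed generator of $\bigwedge^{2d}\Lambda^\vee_\C$. When the Chern class is not zero, contract this identity with $\lambda_1$.

{\bf Step II. The periods of $Y_z$ do not degenerate.}

Fix $s\neq0$. The pair $([\sigma_s],[y])$ lifts, through a finite morphism, a map which extends holomorphically to $\Delta$. So after a finite base change $[y]$ is single valued and extends to $\Delta$. Then $y(z)$ is an eigenvector of the unipotent monodromy, so $y$ itself is single valued. Write $y=h\,y^0$, where $y^0$ is holomorphic and nowhere zero on $\Delta$, and $h\in\hol^*(\Delta^*)$. By Step I, $\sigma_s^0=h\sigma_s$ is holomorphic on $\Delta$ for every $s\in S$.

Put $Q(w)=\int w\wedge\bar w$. For $s\neq0$, formula \eqref{fubini} with $k=1$ and formula \eqref{bil} give
$$\frac{1}{Q(\sigma_s^0(t))}\int_{X_t}|s|^2=\frac{a}{|h|^2}=\re B\big(\nu/h,\overline{y^0}\big).$$
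The right hand side is admissible. If $Q(\sigma_s^0(0))$ were zero, the left hand side would be at least $c/|t|$, against Lemma 4.1. Hence $Q(\sigma_s^0(0))>0$ for all $s\neq0$.

For surfaces the $\sigma_s^0(t)$ span $F^2H^2(Y_z)$. In the hyperk\"ahler case $\sigma_s^0(t)$ is the $\ell$-th power of a generator of $F^2H^2(Y_z)$, and we use the Veronese embedding and Fujiki's relation. In both cases we conclude that $F^2$ is a holomorphic subbundle of $H_\C\times\Delta$. Its fibre $F^2_0$ is isotropic, and $(\tau,\bar\tau)>0$ for $0\neq\tau\in F^2_0$.

{\bf Step III. The section.}

The real part of $F^2_0\oplus\overline{F^2_0}$ is positive definite of dimension $2p$. So there is $x_0\in H$ orthogonal to it with $(x_0,x_0)=2$. Let $x(t)$ be the orthogonal projection of $x_0$ to $(F^2_t\oplus\overline{F^2_t})^\perp$. It is a real analytic section of the holomorphic bundle $(F^2)^\perp$, which gives (i) of Definition 4.2. Also $(x(t),x(t))\geq1$ for small $t$.

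On a K\"ahler surface or a hyperk\"ahler manifold, a real $(1,1)$-class $x$ with $(x,x)>0$ is big, up to sign. Its Zariski decomposition $x=P+N$ is orthogonal, $(N,N)\leq0$, and $\vol(x)=\int P^m$ (\cite{bou04}, \S4). Hence $\vol(x)\geq\int x^m$, which gives (ii) when $Y_z$ is K\"ahler.

Otherwise $Y_z$ has trivial canonical bundle and is bimeromorphic to a hyperk\"ahler manifold, hence isomorphic to it in codimension one. Such an isomorphism identifies the real $(1,1)$-classes and the closed positive $(1,1)$-currents, so it preserves the volume. Let $\tau$ be the holomorphic $2$-form. The projection formula on a common resolution shows that $\int(\tau\bar\tau)^\ell$ and $\int x^2(\tau\bar\tau)^{\ell-1}$ are preserved. By Fujiki's relation these two numbers determine $\int x^m$. So (ii) holds in this case too.
\end{proof}

\section{Deformations in the large of torus bundles}

We first collect what has been proved.

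\begin{teo}
Let $\X\to\Delta$ be a family, one of whose fibres is a torus bundle over a manifold without nonzero holomorphic vector fields. Let $\Y\to U$ be as in Section 2, and assume that $\kappa(Y_t)\geq0$ for uncountably many $t\in U$. Assume also that the $Y_t$ are all Moishezon, or all K\"ahler surfaces, or all deformations in the large of a hyperk\"ahler manifold. Then $U=\Delta$.
\end{teo}

\begin{proof}
Otherwise $\Delta\setminus U$ has an isolated point, by Proposition 3.2. At this point Proposition 5.3 or 5.4 gives a positive section, after a finite base change. This contradicts Proposition 4.3.
\end{proof}

\begin{teo}
Let $Y$ be one of the following:
\begin{itemize}
\item[(a)] a compact K\"ahler surface with $\kappa(Y)\geq0$ and $H^0(\Theta_Y)=0$;
\item[(b)] a Calabi--Yau or hyperk\"ahler manifold;
\item[(c)] a manifold with $H^0(\Theta_Y)=0$ all of whose deformations in the large are Moishezon with $\kappa\geq0$.
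\end{itemize}
Then every deformation in the large of a torus bundle over $Y$ is a torus bundle, of the same differentiable type, over a deformation in the large of $Y$.
\end{teo}

\begin{proof}
Let $Y'$ be any deformation in the large of $Y$. In case (a) it is a K\"ahler surface with $\kappa\geq0$. Indeed, a surface is K\"ahler exactly when its first Betti number is even, and the plurigenera of surfaces are deformation invariant (see \cite{bhpv04}). In case (b), $Y'$ is described by Remark 5.2. So in all cases $Y'$ is in class $\mathcal C$ and $\kappa(Y')\geq0$. Then $\Aut^0(Y')$ is compact \cite{fuj78}. By \eqref{aut}, $h^0(\Theta)$ is constant on the deformation class of $Y$, hence zero.

Theorem 6.1 therefore applies to every family over a disk having a fibre which is a torus bundle over such a $Y'$. It shows that the family is a family of torus bundles. We conclude by induction along a chain of families.
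\end{proof}

The next statement provides examples for case (c) in every dimension. Among them are products of curves of genus at least $2$, compact ball quotients and iterated Kodaira fibrations.

\begin{prop}
Let $Y$ be a compact complex manifold of general type such that $c_1(Y)$ vanishes on $\pi_2(Y)$. Then $Y$ satisfies condition {\rm(c)} of Theorem 6.2.
\end{prop}

\begin{proof}
Manifolds of general type are Moishezon and have no vector fields, and the condition on $c_1$ is deformation invariant. So by semicontinuity it suffices to show that the numbers $h^0(jK_Y)$, $j\geq2$, are invariant under small deformations.

Let $Z$ be the canonical model of $Y$ \cite{bchm10}. Take a projective manifold $\tilde Y$ with bimeromorphic morphisms $p:\tilde Y\to Y$ and $q:\tilde Y\to Z$. Comparing the fixed parts of the pluricanonical systems gives $p^*K_Y=q^*K_Z+E$, with $E$ effective and $q$-exceptional. By \cite{tak03} we have $\pi_1(Z)=\pi_1(\tilde Y)=\pi_1(Y)$. So the normalization of a curve $C$ contracted by $q$ lifts to the universal cover of $Y$, and $p_*[C]$ is a spherical class. Hence $E\cdot C=0$ for all such curves, and $E=0$ by the negativity lemma.

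Thus $p^*K_Y$ is nef and big. The vanishing theorems of Grauert--Riemenschneider and Kawamata--Viehweg give
$$H^i(Y,jK_Y)=H^i(\tilde Y,K_{\tilde Y}+(j-1)p^*K_Y)=0\qquad(i>0,\ j\geq2),$$
and the invariance follows.
\end{proof}

\begin{teo}
Let $Y$ be a projective manifold. Assume that $Y$ is of general type, or that $\kappa(Y)\geq0$ and $H^0(\Theta_Y)=H^2(\hol_Y)=0$. If one fibre of a family over $\Delta$ is a torus bundle over $Y$, then the whole family is a family of torus bundles.
\end{teo}

\begin{proof}
We check the hypotheses of Theorem 6.1. Small deformations of a projective manifold of general type are of general type (\cite{kol21}, Theorem 1). So in the first case all $Y_t$, $t\in U$, are of general type, by semicontinuity.

In the second case an ample line bundle on $Y$ extends to the nearby fibres. These have $\kappa\geq0$, by the invariance of plurigenera in projective families \cite{siu02}. All $Y_t$ are Moishezon, by Theorem 5.1(1).
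\end{proof}

\section{Deformations which are not torus bundles}

\begin{lem}
Let $F$ be a compact connected complex manifold such that $G=\Aut^0(F)$ is linear. Let $Z\to T$ be a holomorphic bundle with fibre $F$ and structure group $G$ over a complex torus of dimension $d$. If a complex torus $T'$ of dimension $d$ acts freely on $Z$, then the $G$-bundle becomes trivial after pull-back by an isogeny.
\end{lem}

\begin{proof}
The connected group $T'$ permutes the fibres, which gives a homomorphism $T'\to T$. The identity component of its kernel embeds in $G$, so it is trivial. Thus $T'\to T$ is an isogeny, and the action on one fibre gives an isomorphism $T'\times F\cong T'\times_TZ$.
\end{proof}

\begin{teo}
Let $Y$ be a compact K\"ahler surface and let $d\geq1$. All deformations in the large of all torus bundles of fibre dimension $d$ over $Y$ are torus bundles of fibre dimension $d$ if and only if $\kappa(Y)\geq0$ and $H^0(\Theta_Y)=0$.
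\end{teo}

\begin{proof}
One implication is Theorem 6.2(a). For the other we deform $X=Y\times T$, where $T$ is a torus of dimension $d$.

Suppose that $\kappa(Y)\geq0$ and $H^0(\Theta_Y)\neq0$. Then $A=\Aut^0(X)$ is a torus of dimension greater than $d$, which maps with finite kernel to the Albanese torus \cite{fuj78}. So a basis $w_j$ of its Lie algebra admits closed holomorphic $1$-forms $\eta_i$ with $\eta_i(w_j)=\delta_{ij}$. The forms $\varphi=\sum\epsilon_{ij}\bar\eta_i\otimes w_j$ are $A$-invariant and satisfy $\dbar\varphi=[\varphi,\varphi]=0$. They define deformations $X_\epsilon$ of $X$, of the kind studied in \cite{amn12}. The deformed torus $A_\epsilon$ acts holomorphically on $X_\epsilon$, and every small deformation of $A$ occurs. By semicontinuity $\Aut^0(X_\epsilon)=A_\epsilon$. For very general $\epsilon$ this torus is simple, so it has no subtorus of dimension $d$.

Suppose now that $\kappa(Y)=-\infty$. Then $Y$ is $\PP^2$ or an iterated blow-up of a ruled surface $\PP(\mathcal E)$. In the latter case, deform $\mathcal E$ to a sum of two line bundles of different degrees, and move the centres of the blow-ups to distinct points of the negative section. In both cases we reach a surface $Y'$ with an effective $\C^*$-action. The group $\Aut^0(Y')$ acts trivially on the Albanese torus, so it is linear. (Over an elliptic curve, note that it preserves the negative section, whose normal bundle has nonzero degree.)

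Let $Z\to T$ be the bundle with fibre $Y'$ associated with a non-torsion line bundle $P\in\mathrm{Pic}^0(T)$. It is a deformation of $Y'\times T$. Suppose that $Z$ is a torus bundle of fibre dimension $d$. Lemma 7.1 and a faithful representation of $\Aut^0(Y')$ then show that a nonzero power of $P$ becomes trivial after an isogeny. So $P$ is torsion, a contradiction.
\end{proof}

Our last example shows that the positivity used in Sections 4 and 5 cannot be dropped.

\begin{teo}
Let $E$ be an elliptic curve. There is a compact complex threefold $Y$ with $K_Y\cong\hol_Y$ and $H^0(\Theta_Y)=0$, such that $E\times Y$ is directly deformation equivalent to a manifold on which no elliptic curve acts freely.
\end{teo}

\begin{proof}
Let $G=SL_2(\C)$. Choose a torsion free cocompact lattice $\Gamma\subset G$ with a surjection onto the free group on two generators \cite{lub96}. For a homomorphism $\rho:\Gamma\to G$ close to the trivial one, let $\Gamma$ act on $G$ by $x\mapsto\rho(\gamma)x\gamma^{-1}$. Ghys \cite{ghy95} shows that the quotients $Y_\rho$ form a family of compact complex manifolds deforming $G/\Gamma$. The tangent bundle of $Y_\rho$ is the flat bundle given by $\mathrm{Ad}\circ\rho$, so the canonical bundle is trivial.

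Take linearly independent $A_1,A_2\in\mathfrak{su}(2)$ and a large integer $N$. Let $\rho_t$ send the two free generators to $\exp(t^NA_1)$ and $\exp(t^NA_2)$. For small real $t\neq0$ the representation $\mathrm{Ad}\circ\rho_t$ is unitary and has no nonzero invariant vector. Holomorphic sections of a unitary flat bundle are parallel, by the maximum principle. So $Y=Y_{\rho_t}$ has no nonzero vector field.

Let $L$ have degree $2$ on $E$, and let $\epsilon$ be the class of the extension $0\to L^{-1}\to\hol_E^2\to L\to0$. The classes $t\epsilon$ define a rank two bundle $\mathcal E$ on $E\times\Delta$ with trivial determinant. It restricts to $L\oplus L^{-1}$ for $t=0$. Over $t\neq0$ it has a trivialization which is meromorphic along $t=0$. For $N$ large, the $t^NA_i$ therefore extend to traceless endomorphisms of $\mathcal E$ vanishing along $t=0$.

Let $P$ be the principal $G$-bundle of unimodular frames of $\mathcal E$. Then $\Gamma$ acts on $P$ by $x\mapsto\rho_t(\gamma)x\gamma^{-1}$. After shrinking $\Delta$, the quotient is a family over $E\times\Delta$, locally induced from that of Ghys. View it as a family over $\Delta$. Its fibre over $t\neq0$ is $E\times Y_{\rho_t}$. Its central fibre is the bundle over $E$ with fibre $G/\Gamma$ associated with $L\oplus L^{-1}$. We have $\Aut^0(G/\Gamma)=G$, and no isogeny makes $L\oplus L^{-1}$ trivial. Lemma 7.1 finishes the proof.
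\end{proof}

\end{document}
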